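\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim.}\ }{\hfill$\diamond$\par\medskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\maxpartial}{\textnormal{\textsc{Maximum Partial List $H$-Coloring}}}
\newcommand{\rev}{\textnormal{\texttt{rev}}}
\newcommand{\best}{\textnormal{\texttt{best}}}
\newcommand{\dep}{\textnormal{\texttt{depth}}}

\title{A complexity dichotomy for Maximum Partial List $H$-Coloring on $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

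\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of \maxpartial\ on $P_5$-free graphs for every fixed graph $H$, with loops allowed. The problem is polynomial-time solvable if $H$ has a certain partition into five parts, and it is NP-hard otherwise. This extends the algorithm of Lokshtanov, Rz\k{a}\.zewski, Saurabh, Sharma \& Zehavi [arXiv 2024], which requires $H$ to be loopless, to all tractable targets. For a loopless $H$ on $k$ vertices, we also improve their running time from $n^{\OO(k^4)}$ to $n^{\OO(k\cdot\omega(H))}$, where $\omega(H)\leq k$ is the clique number of $H$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a graph $H$, possibly with loops. An instance of \maxpartial\ is a simple graph $G$ in which each vertex $v$ has a nonnegative rational weight and a list $L(v)\subseteq V(H)$. The task is to find a heaviest set $S\subseteq V(G)$ for which there is a homomorphism $\phi$ from $G[S]$ to $H$ with $\phi(v)\in L(v)$ for all $v\in S$.

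Loopless targets capture \textsc{Maximum Weight Independent Set}, \textsc{Odd Cycle Transversal} and \textsc{Maximum $k$-Colorable Subgraph}. Loops bring in cut problems. For instance, $k$ isolated looped vertices capture \textsc{Node Multiway Cut} with $k$ terminals. For unrestricted $G$, Esmer, Focke, Marx \& Rz\k{a}\.zewski~\cite{EFMR} showed that the unit-weight problem is polynomial-time solvable if every vertex of $H$ is looped and $H$ has no induced $3K_1$, $C_4$ or $C_5$, and that it is NP-hard otherwise.

Much more is tractable when $G$ is $P_5$-free, that is, has no induced path on five vertices. For fixed loopless $H$, Chudnovsky, King, Pilipczuk, Rz\k{a}\.zewski \& Spirkl~\cite{CKPRS} gave an $n^{\OO(\omega(G))}$-time algorithm, where the hidden constant depends on $H$. Polynomial time was reached for \textsc{Odd Cycle Transversal} in~\cite{ALLRSS}. Then Lokshtanov, Rz\k{a}\.zewski, Saurabh, Sharma \& Zehavi~\cite{LRSSZ} obtained the bound $n^{\OO(k^4)}$ for every loopless $H$ on $k$ vertices. Some restriction on the loops is necessary, since~\cite{CKPRS} exhibits a target with loops for which the problem is NP-hard on $P_5$-free graphs. We find the exact restriction.

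A \emph{critical pair} of $H$ consists of two adjacent looped vertices whose neighborhoods are incomparable under inclusion. Here a looped vertex belongs to its own neighborhood. We call $H$ \emph{admissible} if $V(H)$ can be partitioned into possibly empty sets $A_0,A_1,A_2,B_1,B_2$ such that, for $i\in\{1,2\}$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $N_H(a)=V(H)$ for all $a\in A_0$, and $N_H(a)\supseteq A_i\cup B_i$ for all $a\in A_i$;
\item\label{A2} there are no edges between $B_i$ and $A_{3-i}\cup B_{3-i}$;
\item\label{A3} the neighborhoods of the vertices of $A_i$ form a chain under inclusion;
\item\label{A4} $H[B_i]$ has no critical pair.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $H$ be a fixed graph, possibly with loops. If $H$ is admissible, then \maxpartial\ is polynomial-time solvable on $P_5$-free graphs. Otherwise it is NP-hard on $P_5$-free graphs, even with unit weights, and has no $2^{o(n)}$-time algorithm on them unless the Exponential Time Hypothesis (ETH) fails.
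\end{theorem}

Every graph without a critical pair is admissible, with $B_1=V(H)$. This covers all loopless graphs, all graphs in which no two looped vertices are adjacent, and all fully looped trivially perfect graphs. In particular, weighted \textsc{Node Multiway Cut} with a fixed number of terminals is polynomial-time solvable on $P_5$-free graphs. The fully looped $P_4$ has a critical pair and is admissible, while the fully looped $C_4$ is not admissible.

Our proof does not use the theorem of~\cite{LRSSZ}, and it gives a faster algorithm in the case treated there.

\begin{theorem}\label{thm:loopless}
If $H$ is loopless and has $k$ vertices, then \maxpartial\ on $P_5$-free graphs is solvable in time $n^{\OO(k\cdot\omega(H))}$, and hence in time $n^{\OO(k^2)}$.
\end{theorem}

We add three remarks on related work. First, Henderson, Smith-Roberge, Spirkl \& Whitman~\cite{HSSW} solved the case $H=K_k$ on $(P_5+rK_1)$-free graphs. Theorem~\ref{thm:main} does not extend to $r=1$ unless $\mathrm{P}=\mathrm{NP}$, because \textsc{Node Multiway Cut} is NP-hard on graphs of independence number three~\cite{PT}. Second, Rz\k{a}\.zewski~\cite{Rz} showed that the ETH excludes time $f(k)\cdot n^{o(k)}$ for $H=K_k$; we do not claim that the exponent in Theorem~\ref{thm:loopless} is optimal. Third, Question~4 of~\cite{CKPRS} asks for the analogous classification for \textsc{List $H$-Coloring}, where every vertex must be colored. Our algorithm applies to that problem, but our hardness proof does not.

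The outer layer of the algorithm comes from~\cite{ALLRSS,LRSSZ}: we list candidates for the connected components of an optimum solution, and select among them using the independent set algorithm of~\cite{LVV}. To find a component, the algorithms of~\cite{HKLSS,CKPRS,LRSSZ} guess a few vertices that remove all interaction between the neighbors and the non-neighbors of a vertex. This relies on the color classes being independent sets. A looped color class may contain a large clique with an arbitrary attachment to the rest of the graph, and then no bounded number of vertices describes the interaction. We recover it by maximizing a supermodular function instead. Section~\ref{sec:cut} does this for the colors of $B_1\cup B_2$, one color at a time. The colors of $A_1\cup A_2$ have to be treated together, which is done in Section~\ref{sec:family}. The algorithms are assembled in Section~\ref{sec:blob}, and hardness is proved in Section~\ref{sec:hard}.

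\section{Preliminaries}\label{sec:prelims}

We write $n=|V(G)|$ and $k=|V(H)|$, and assume $n\geq2$. Running times omit factors polynomial in the bit length of the weights. For $X\subseteq V(G)$, let
\[
N(X)=\bigcup_{v\in X}N(v)\qquad\text{and}\qquad M(X)=V(G)\setminus(X\cup N(X)),
\]
and let $M(v)=M(\{v\})$. Note that $N(X)$ may intersect $X$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A vertex $v\notin X$ is \emph{pure} on $X$ if it is complete or anticomplete to $X$, and \emph{mixed} on $X$ otherwise. The \emph{components} and \emph{co-components} of $X$ are the vertex sets of the components of $G[X]$ and of its complement. A vertex mixed on a connected set is mixed on two adjacent vertices of it. A vertex mixed on a co-component is mixed on two non-adjacent vertices of it.

The vertices of $H$ are \emph{colors}. Colors $a,b$ \emph{conflict} if $ab\notin E(H)$, so a loopless color conflicts with itself. Given lists $L$, a \emph{conflict} is an edge $vw$ of $G$ together with conflicting colors $a\in L(v)$ and $b\in L(w)$. A \emph{solution} is a list-respecting homomorphism from an induced subgraph of $G$ to $H$. As in~\cite{CKPRS}, we allow a general \emph{revenue} function $\rev:V(G)\times V(H)\to\mathbb{Q}$, and maximize the sum $\rev(\phi)$ of $\rev(v,\phi(v))$ over the colored vertices $v$.

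We use three known results.

\begin{proposition}[\cite{LVV}]\label{prop:is}
A maximum weight independent set of a $P_5$-free graph can be found in polynomial time.
\end{proposition}

For a family $\mathcal{C}$ of connected vertex sets of $G$, the \emph{blob graph} has vertex set $\mathcal{C}$, and two distinct sets are adjacent unless they are disjoint and anticomplete.

\begin{proposition}[Theorem 4.1, \cite{GLPPR}]\label{prop:blob}
Every blob graph of a $P_5$-free graph is $P_5$-free.
\end{proposition}

A function $\Psi$ on integer vectors is \emph{supermodular} if $\Psi(z\vee z')+\Psi(z\wedge z')\geq\Psi(z)+\Psi(z')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The next statement is submodular minimization over a ring family, with a vector $z$ encoded as the set $\{(i,\alpha):\alpha\leq z_i\}$.

\begin{proposition}[\cite{Sch}]\label{prop:sfm}
Let $\mathcal{D}\subseteq\{-t,\dots,t\}^m$ be a nonempty set given by bounds on coordinates and by implications $z_i\geq\alpha\Rightarrow z_j\geq\beta$. A supermodular function $\mathcal{D}\to\mathbb{Q}$, given by an evaluation oracle, can be maximized in time polynomial in $m$ and $t$.
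\end{proposition}

From now until Section~\ref{sec:hard}, $G$ is $P_5$-free. We need the following elementary facts about it.

\begin{lemma}\label{lem:mixed}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item No vertex is mixed on both of two anticomplete connected sets.
\item Let $D$ be nonempty and connected, let $Q,Q'$ be distinct components of $M(D)$, and let $x$ be mixed on $Q$. If some $x'\in N(D)$ has a neighbor in $Q'$ but none in $Q$, then $x$ is complete to $Q'$.
\item If $du$ is an edge, then every vertex of $N(u)\cap M(d)$ is pure on every connected subset of $M(\{d,u\})$.
\item If $Z\subseteq M(d)$ and $x\in N(d)$ is mixed on a co-component $Q$ of $Z$, then $x$ is complete to $Z\setminus Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex violating (a) is the middle vertex of an induced $P_5$. For (b), apply (a) to $Q$ and $D\cup\{x'\}\cup Q'$, noting that $x$ has a neighbor in $D$. For (c), the vertex is mixed on $\{d,u\}$, so (a) applies. For (d), take non-adjacent $z,z'\in Q$ with $z\in N(x)$ and $z'\notin N(x)$. A non-neighbor $w\in Z\setminus Q$ of $x$ would give the induced path $d,x,z,w,z'$.
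\end{proof}

For independent $U$, part (a) of the next lemma is essentially~\cite[Claim 3.1]{LRSSZ}.

\begin{lemma}\label{lem:two}
Let $d\in V(G)$ and $U\subseteq N(d)$.
\begin{enumerate}[label=(\alph*)]
\item There is $T\subseteq U$ with $|T|\leq2$ such that $N(x)\cap M(d)\subseteq N(T)$ for all $x\in U\setminus N(T)$.
\item If $Y\subseteq M(d)$ and $U\subseteq N(Y)$, then there are $T\subseteq U$ and $T'\subseteq Y$ with $|T|,|T'|\leq2$ such that $U\setminus N(T)\subseteq N(T')$.
\end{enumerate}
If $U$ is independent, then $U\setminus N(T)=U$ in both parts.
\end{lemma}
\begin{proof}
Assume $U\neq\emptyset$. For (a), take any $u_1\in U$. If $U\cap M(u_1)=\emptyset$, let $T=\{u_1\}$. Otherwise choose $u_2\in U\cap M(u_1)$ with $N(u_2)\cap M(\{d,u_1\})$ inclusion-maximal, and let $T=\{u_1,u_2\}$. Suppose that $x\in U\setminus N(T)$ has a neighbor $y\in M(d)\setminus N(T)$. Then $x\notin T$, and by maximality $u_2$ has a neighbor $y'\in M(\{d,u_1\})\setminus N(x)$. One of $y,x,d,u_2,y'$ and $u_1,d,u_2,y',y$ is an induced $P_5$.

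For (b), choose $x_1\in U$ with $N(x_1)\cap Y$ inclusion-minimal, and take $y_1\in N(x_1)\cap Y$. We are done unless some $x_2\in U$ is adjacent to neither $x_1$ nor $y_1$. By minimality, $x_2$ has a neighbor $y_2\in Y\setminus N(x_1)$. The path $y_1,x_1,d,x_2,y_2$ is not induced, so $y_1y_2$ is an edge. Let $T=\{x_1,x_2\}$ and $T'=\{y_1,y_2\}$. A vertex $x\in U\setminus N(T\cup T')$ would give the induced path $x,d,x_1,y_1,y_2$.
\end{proof}

For $U\subseteq N(d)$, a vertex $u\in U$ is \emph{$d$-maximal in $U$} if $N(u)\cap M(d)$ is inclusion-maximal among the vertices of $U$.

\begin{lemma}\label{lem:maximal}
Let $u$ be $d$-maximal in $U\subseteq N(d)$, and let $R\subseteq M(\{d,u\})$. If $x\in U$ is mixed on a component $Q$ of $R$, then $x$ is pure on each co-component of $Q$ and anticomplete to $R\setminus Q$. Moreover, at most one component of $R$ has a vertex of $U$ mixed on it.
\end{lemma}
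\begin{proof}
Take any $z\in Q\cap N(x)$ and $z'\in Q\setminus N(x)$. By maximality, $u$ has a neighbor $w\in M(d)\setminus N(x)$. As $x$ is mixed on the connected set $\{d,u,w\}$, Lemma~\ref{lem:mixed}(a) shows that $w$ has a neighbor in $Q$. By Lemma~\ref{lem:mixed}(c), $w$ is complete to $Q$. The path $d,x,z,w,z'$ is not induced, so $zz'$ is an edge. Hence $x$ is pure on the co-components of $Q$.

Suppose that $x$ has a neighbor $y\in R\setminus Q$. If $yw$ is an edge, then $d,x,y,w,z'$ is an induced $P_5$. Otherwise $y,x,u,w,z'$ or $y,x,d,u,w$ is one, according to whether $xu$ is an edge. So $x$ is anticomplete to $R\setminus Q$.

Finally, if $x'\in U$ were mixed on another component $Q'$, it would be anticomplete to $Q$. Then $x$ would be mixed on the anticomplete connected sets $Q$ and $\{d,x'\}\cup Q'$.
\end{proof}

\section{Setting up the induction on the number of colors}\label{sec:setup}

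Let $H$ be admissible. Its induced subgraphs are admissible, so by induction on $k$ we may assume that the problem with revenues is polynomial-time solvable for every $H-a$. The case $k=0$ is trivial, and a single loopless color is handled by Proposition~\ref{prop:is}.

Suppose that $N_H(c)=V(H)$ for some color $c$. For each $v$ with $c\in L(v)$ and $\rev(v,c)>0$, subtract $\rev(v,c)$ from all revenues at $v$. Solve the resulting instance for $H-c$, and give color $c$ to those of these vertices that remain uncolored. The result is optimal. Thus we assume that $k\geq2$ and that \emph{every color conflicts with some color}. In particular, $A_0=\emptyset$.

We also assume that \emph{distinct solutions have distinct revenues}. To arrange this, scale the revenues to integer multiples of $2^{nk}$, and add the numbers $2^0,\dots,2^{nk-1}$ to the $nk$ values $\rev(v,a)$, one to each.

\paragraph{Regions.}
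A \emph{region} is either $V(G)$ or a component of $M(D)$, where $D$ is connected and $1\leq|D|\leq k+2$. There are $n^{\OO(k)}$ regions. We compute and store the optimum solution on each of them, in order of increasing size. Fix the current region $Z_0$. We keep the whole graph $G$, but empty the lists outside $Z_0$. Let $\phi$ be the unique optimum, $S$ its domain, and $S_a=\phi^{-1}(a)$.

\paragraph{Guessing.}
\emph{Bounded} means bounded by a function of $k$. We \emph{can guess} an object if it is computable in polynomial time from a bounded number of correctly chosen vertices, colors and bounded integers. For example, a component of a known set is guessed through one of its vertices. The algorithm tries all choices, and we analyze only the correct ones.

Lists will only shrink, and they are \emph{valid} if $\phi$ respects them. To \emph{fix} a vertex $s\in S$ is to guess $\phi(s)$, set $L(s)=\{\phi(s)\}$, and intersect the lists on $N(s)$ with $N_H(\phi(s))$. This preserves validity.

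\paragraph{Easy sets.}
For $Q\subseteq V(G)$ and lists $L$, let $\best(Q,L)$ be the solution of largest revenue among:
\begin{itemize}
\item for each color $a$, the optimum solution of $(G[Q],L)$ that omits $a$;
\item the stored optima of earlier regions that respect $L$ and have their domain in $Q$.
\end{itemize}
It is computable in polynomial time. Call $Q$ \emph{easy} if $|Q\cap S|\leq1$, or $Q$ is complete to a vertex of $S$, or $\phi_{|Q}$ is the optimum of an earlier region. In the first two cases $\phi_{|Q}$ omits a color. Therefore
\begin{equation}\label{eq:easy}
\rev(\best(Q,L))\geq\rev(\phi_{|Q})\quad\text{if $Q$ is easy and $\phi_{|Q}$ respects $L$.}
\end{equation}

\begin{lemma}\label{lem:easy}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $D\subseteq S$ is connected and $1\leq|D|\leq k+2$, then at most two components of $M(D)$ are not easy.
\item At most one co-component of a given set $Z$ is not easy. Moreover, using at most $2k$ vertices, we can guess valid lists with no conflict between distinct co-components of $Z$.
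\end{enumerate}
\end{lemma}
\begin{proof}
(a) First, at most one component of $M(D)$ meets both $Z_0$ and its complement. Indeed, if there is one, then $Z_0$ is a component of $M(D_0)$ for some connected $D_0$. As $D\subseteq Z_0$, we have $D_0\subseteq M(D)$. A component of $M(D)$ containing an edge that leaves $Z_0$ meets $N(D_0)$, so it contains $D_0$.

Second, at most one component has a vertex of $S$ mixed on it while no vertex of $S$ is complete to it. Suppose that $Q,Q'$ are two such components, with mixed vertices $x,x'\in S$. By Lemma~\ref{lem:mixed}(a), $x'$ is pure on $Q$, hence anticomplete to it. By Lemma~\ref{lem:mixed}(b), $x$ is complete to $Q'$, a contradiction.

Let $Q$ be any other component that meets $S$ and is not complete to a vertex of $S$. Then $Q\subseteq Z_0\setminus D$, so $Q$ is an earlier region. Also $Q$ is anticomplete to $S\setminus Q$, so $\phi_{|Q}$ is the optimum of $Q$.

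(b) A co-component that is not easy contains a vertex of $S$, which is complete to all other co-components. For the second assertion, consider each color $a$. If $a$ is used on at least two co-components, guess and fix two vertices of $S_a$ in distinct co-components. If it is used on exactly one, guess and fix a vertex of $S_a$ there, and delete $a$ from the lists in the other co-components. If it is not used on $Z$, delete it from all lists on $Z$. Now if $a$ remains available in a co-component, then every other co-component is complete to a fixed vertex of color $a$.
\end{proof}

\section{Removing the conflicts of one color across a neighborhood}\label{sec:cut}

We show that a color of $B_1\cup B_2$, looped or not, can be prevented from interacting across the partition $(N(d),M(d))$. An application of the following lemma is called \emph{cutting $a$ at $d$}.

\begin{lemma}\label{lem:cut}
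For every $a\in B_1\cup B_2$ and $d\in V(G)$, we can guess valid lists $L$ such that $L(w)\subseteq N_H(a)$ for every edge $vw$ with $v\in N(d)$, $w\in M(d)$ and $a\in L(v)$. If $a$ is loopless, two guessed vertices suffice.
\end{lemma}
\begin{proof}
It is enough to guess a set $\widehat Y\subseteq M(d)$ such that
\begin{equation}\label{eq:Y}
\widehat Y\supseteq\{v\in S\cap M(d):\phi(v)\notin N_H(a)\}
\quad\text{and}\quad
\widehat Y\text{ is anticomplete to }S_a\cap N(d).
\end{equation}
Then we delete $a$ from the lists on $N(d)\cap N(\widehat Y)$ and intersect the lists on $M(d)\setminus\widehat Y$ with $N_H(a)$.

Guess the set $T$ given by Lemma~\ref{lem:two}(a) for $S_a\cap N(d)$. If $a$ is loopless, then $S_a$ is independent and $\widehat Y=M(d)\setminus N(T)$ works.

For looped $a$ we use induction on $|N_H(a)|$. It suffices to treat the case $d\in S_a$. Indeed, suppose that $\widehat Y_t\subseteq M(t)$ satisfies~\eqref{eq:Y} with $t$ in place of $d$, for each $t\in T$, and put $\widehat Y=M(d)\cap\bigcap_{t\in T}\widehat Y_t$. Every vertex whose color conflicts with $a$ lies in each $M(t)$, so the first condition holds. The set $\widehat Y$ is anticomplete to $S_a\cap N(T)$. The other vertices of $S_a\cap N(d)$ have all their neighbors in $M(d)$ inside $N(T)$, which misses $\widehat Y$.

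So assume $\phi(d)=a$ and, by symmetry, $a\in B_1$.

\paragraph{The colors adjacent to $a$.}
We have $N_H(a)\subseteq A_1\cup B_1$. By \ref{A1}--\ref{A4}, any two adjacent looped colors of $A_1\cup B_1$ have comparable neighborhoods. The looped colors whose neighborhoods contain $N_H(a)$ lie in $N_H(a)$, so they are pairwise adjacent. We can therefore enumerate them as $r_0=a,r_1,\dots,r_\ell$ so that the sets $\Gamma_i=N_H(r_i)$ satisfy
\[
\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_\ell\subseteq\Gamma_{\ell+1}:=V(H).
\]
Call the other looped colors of $\Gamma_0$ \emph{low}. They lie in $B_1$, and their neighborhoods are proper subsets of $\Gamma_0$. Hence the lemma is already available for the low colors and the loopless colors.

Let $U$ be the set of vertices of $S\cap N(d)$ whose color is low or equal to $a$. If $U=\emptyset$, take $\widehat Y=M(d)$. Otherwise guess a $d$-maximal vertex $u$ of $U$, and put
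\[
D=\{d,u\},\qquad X=N(D)\setminus D,\qquad W=M(D).
\]
All colors used on $D\cup X$ belong to $\Gamma_0$. For $0\leq i\leq\ell+1$, let $Y_i=\{v\in S:\phi(v)\notin\Gamma_i\}$. Then $W\supseteq Y_0\supseteq\dots\supseteq Y_{\ell+1}=\emptyset$. For $i\leq\ell$, let $U_i$ be the set of vertices of $S\cap X$ whose color is low or belongs to $\{r_0,\dots,r_i\}$. The sets $U_i$ increase with $i$, and $U_i$ is anticomplete to $Y_i$. By Lemma~\ref{lem:mixed}(c), a vertex of $U_0$ that is mixed on a component of $W$ belongs to $U$, so Lemma~\ref{lem:maximal} applies to it.

\paragraph{Partitioning $W$.}
Call $Q\subseteq W$ \emph{$i$-safe} if it is disjoint from $Y_i$ or anticomplete to $U_i$. If no vertex of $U_i$ is mixed on $Q$, then $Q$ is $i$-safe.

\begin{claim}\label{cl:parts}
We can guess $j\in\{1,\dots,\ell+1\}$, valid lists, and a partition of $W$ into parts, of which boundedly many are \emph{frozen} and the rest are \emph{free}, such that:
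\begin{enumerate}[label=(\roman*)]
\item every part is $i$-safe for all $i<j$;
\item every free part is easy and disjoint from $Y_j$, and no vertex of $U_0$ is mixed on it;
\item there is no conflict between a free part and any other part.
\end{enumerate}
\end{claim}
\begin{claimproof}
We first find a partition into $0$-safe parts. In \emph{Case 1}, all components of $W$ are $0$-safe, and we take these as the parts.

In \emph{Case 2}, some component $Z$ is not $0$-safe. Then some $x_0\in U_0$ is mixed on $Z$, and no vertex of $U_0$ is complete to $Z$. Suppose that $x'\in U_0$ has a neighbor in another component $Q'$. By Lemma~\ref{lem:maximal}, $x'$ is not mixed on $Z$, so it is anticomplete to $Z$. By Lemma~\ref{lem:mixed}(b), $x_0$ is complete to $Q'$, contrary to Lemma~\ref{lem:maximal}. Thus $W\setminus Z$ is anticomplete to $U_0$. Also, every vertex of $U_0$ is pure on every co-component of $Z$. We take as parts these co-components and the set $W\setminus Z$, and freeze the latter.

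In both cases, let $j\leq\ell$ be the least index such that some part $Q$ is not $j$-safe, and let $j=\ell+1$ if there is none. Then (i) holds. Next we make the free parts disjoint from $Y_j$, which needs no action if $j=\ell+1$. Otherwise guess a vertex $x\in U_j$ with a neighbor $y\in Q$. Since $Q$ meets $Y_j$, the vertex $x$ is mixed on $Q$. Since $Q$ meets $Y_{j-1}$ and is $(j-1)$-safe, it is anticomplete to $U_{j-1}$. It suffices to make all free parts complete to $x$.

In Case 1, Lemma~\ref{lem:mixed}(b) shows that every component with a neighbor in $U_{j-1}$ is complete to $x$. Merge the components that are not complete to $x$ into one frozen part. It is anticomplete to $U_{j-1}$, so (i) is preserved.

In Case 2, if $x$ is mixed on a co-component of $Z$, freeze that co-component. The others are complete to $x$ by Lemma~\ref{lem:mixed}(d). If there is no such co-component, then $Q=W\setminus Z$, and $Z'=Z\setminus N(x)$ is a union of co-components. Make $Z'$ one frozen part. If this merges at least two co-components, then $Z'$ is connected, and it is anticomplete to the connected set $D\cup\{x,y\}$. Every vertex of $U_{j-1}$ is mixed on the latter set, hence pure on $Z'$. So (i) is preserved again.

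Finally, guess and freeze the free parts that are not easy or have a vertex of $U_0$ mixed on them. There are at most three, by Lemmas~\ref{lem:maximal} and~\ref{lem:easy}. Property (iii) is automatic in Case 1. In Case 2, we obtain it by applying Lemma~\ref{lem:easy}(b) to $Z$.
\end{claimproof}

Let $X^\circ$ be the set of vertices of $S\cap X$ whose color is low or loopless. Cut all such colors at $d$ and at $u$. Then
\begin{equation}\label{eq:cutdone}
L(w)\subseteq N_H(\phi(x))\quad\text{for every edge $xw$ with $x\in X^\circ$ and $w\in W$.}
\end{equation}

\paragraph{Levels.}
For a part $Q$, let $\mu^*(Q)$ be the least $i$ with $Q\cap Y_i=\emptyset$. Our aim is to recover these levels. For a map $\mu$ from the parts to $\{0,\dots,\ell+1\}$ and for $x\in X$, put
\[
\lambda_\mu(x)=\max\{\mu(Q):Q\cap N(x)\neq\emptyset\},
\]
where the maximum of the empty set is $0$. We do not know $X^\circ$, but the next claim stops its vertices from influencing the choice of $\mu$.

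\begin{claim}\label{cl:box}
We can guess bounds $\underline\mu\leq\mu^*\leq\overline\mu$ that coincide on the frozen parts and satisfy $\overline\mu\leq j$ on the free parts, such that $\lambda_\mu(x)=\lambda_{\mu^*}(x)$ whenever $x\in X^\circ$ and $\underline\mu\leq\mu\leq\overline\mu$.
\end{claim}
\begin{claimproof}
Guess $\mu^*$ on the frozen parts, and start with the bounds $0$ and $j$ on the free parts. Set $\overline\mu(Q)=0$ whenever all lists on $Q$ are contained in $\Gamma_0$. This handles each vertex $x\in X^\circ$ of low color. Indeed, $x\in U_0$, so every part meeting $N(x)$ has $\mu^*=0$ by (i). If such a part is free, then it is complete to $x$ by (ii), and its lists lie in $\Gamma_0$ by~\eqref{eq:cutdone}.

For each loopless color $e$, each $t\in D$ and each $i$, consider the independent set
\[
I=\{x\in S_e\cap X\cap N(t):\lambda_{\mu^*}(x)=i\}.
\]
By Lemma~\ref{lem:two}(a), we can guess $T\subseteq I$ with $|T|\leq2$ and $N(I)\cap W\subseteq N(T)$. Impose the upper bound $i$ on all parts meeting $N(T)$. If $i\geq1$, apply Lemma~\ref{lem:two}(b) to $I$ and the union of the parts with $\mu^*=i$. It gives at most two such parts with the property that every vertex of $I$ has a neighbor in one of them. Guess them and impose the lower bound $i$ on them. All these bounds hold for $\mu^*$, and they force $\lambda_\mu=i$ on $I$.
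\end{claimproof}

\paragraph{Optimizing the levels.}
From now on $\underline\mu\leq\mu\leq\overline\mu$. Let $X'$ be the set of vertices of $X$ with no neighbor in a frozen part $Q$ with $\mu^*(Q)>j$. This set is known, and $\lambda_\mu\leq j$ on it. By (i), we have $\lambda_{\mu^*}\leq i$ on $U_i$ for $i<j$. In particular, $U_{j-1}\subseteq X'$.

For $x\in X'$, let $g_x(i)$ be the largest revenue obtainable at $x$ by using a color of $L(x)\cap\{r_i,\dots,r_\ell\}$ or by leaving $x$ uncolored. Write $L\cap\Gamma$ for the lists $v\mapsto L(v)\cap\Gamma$, and define
\[
\Psi(\mu)=\sum_{Q\text{ free}}\rev\bigl(\best(Q,L\cap\Gamma_{\mu(Q)})\bigr)+\sum_{x\in X'}g_x(\lambda_\mu(x)).
\]
Each term of the first sum depends on one coordinate. Each $g_x$ is non-increasing, and we have $\lambda_{\mu\vee\mu'}=\max(\lambda_\mu,\lambda_{\mu'})$ and $\lambda_{\mu\wedge\mu'}\leq\min(\lambda_\mu,\lambda_{\mu'})$. Thus $\Psi$ is supermodular, and we can maximize it by Proposition~\ref{prop:sfm}.

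For the analysis, define a partial coloring $\psi_\mu$. On each free part $Q$, use $\best(Q,L\cap\Gamma_{\mu(Q)})$. At each $x\in X'\setminus X^\circ$, use the choice attaining $g_x(\lambda_\mu(x))$. Elsewhere use $\phi$. To see that $\psi_\mu$ is a solution, we check the edges at the vertices that may have changed.
\begin{itemize}
\item Suppose that $x\in X'\setminus X^\circ$ receives $r_i$. All colors of $\psi_\mu$ on $D\cup X$ lie in $\Gamma_0\subseteq\Gamma_i$. A part $Q$ meeting $N(x)$, whether free or frozen, uses only colors of $\Gamma_{\mu(Q)}\subseteq\Gamma_i$.
\item Let $Q$ be free. Its edges to other parts are respected by (iii), and its edges to $X^\circ$ by~\eqref{eq:cutdone}. A colored vertex of $X\setminus(X'\cup X^\circ)$ has a color $r_i$ with $i\geq j$, while $Q$ uses only colors of $\Gamma_j$.
\end{itemize}
By Claim~\ref{cl:box}, the difference $\rev(\psi_\mu)-\Psi(\mu)$ does not depend on $\mu$. Moreover, $\rev(\psi_{\mu^*})\geq\rev(\phi)$. On the free parts this follows from~\eqref{eq:easy}. At a vertex $x\in X'$ with $\phi(x)=r_i$, it follows from $\lambda_{\mu^*}(x)\leq\min(i,j)$.

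Hence a maximizer $\mu$ of $\Psi$ satisfies $\rev(\psi_\mu)\geq\rev(\phi)$, and $\psi_\mu=\phi$ by uniqueness. We have therefore computed $\phi$ on all free parts, and we know $\mu^*$ on all parts. Let $\widehat Y$ be the union of the parts with $\mu^*\geq1$. It contains $Y_0$, and it is anticomplete to $U_0$ by (i). It is also anticomplete to $u$. Since $S_a\cap N(d)\subseteq U_0\cup\{u\}$, this proves~\eqref{eq:Y}.
\end{proof}

\section{Listing candidates for the connected components of the optimum}\label{sec:family}

This section proves the following lemma.

\begin{lemma}\label{lem:family}
For every component $C$ of $S$, we can guess $\phi_{|C}$.
\end{lemma}

We partition $V(G)$ into \emph{cells} so that the interaction of a cell with the others is described by two numbers. We then optimize all these numbers at once.

Call $A_i\cup B_i$ \emph{side $i$} of $H$, and put $A=A_1\cup A_2$. Give the colors of $A_i$ the \emph{depths} $1,\dots,|A_i|$, in order of non-increasing neighborhood, and give all colors of $B_i$ depth $|A_i|+1$. Let $t_i$ be the largest depth on side $i$, or $0$ if that side is empty. A color of $A$ conflicts only with colors of the opposite side. By \ref{A2} and \ref{A3}, conflicts between the sides are monotone:
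\begin{enumerate}[label=(M)]
\item\label{M} if two colors on opposite sides conflict, then they still conflict after either is replaced by a color of the same side and of at least the same depth.
\end{enumerate}
For a color $a$, let $P_a$ be the set of vertices of $S$ whose color is on the side of $a$ and has depth at least $\dep(a)$. If $a$ and $b$ conflict and lie on opposite sides, then $P_a$ is anticomplete to $P_b$.

\paragraph{Constructing the cells.}
The cells are produced by the recursive Algorithm~\ref{alg:refine}. A call has three local variables: a set $R$ of vertices still to be assigned to cells, a set $\Lambda$ of colors containing all lists on $R$, and a list $\Sigma$ of splits. A vertex of $S$ is \emph{useful} in this call if its color conflicts with a color of $\Lambda$. For a useful vertex $s$, not necessarily in $R$, the operation $\textsc{Split}(s)$ does the following.
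\begin{enumerate}
\item Fix $s$, and cut every color of $B_1\cup B_2$ at $s$.
\item Add the \emph{split} $\sigma=(s,W_\sigma)$ to $\Sigma$, where $W_\sigma=R\cap N(s)$.
\item Call $\textsc{Refine}(W_\sigma,\Lambda\cap N_H(\phi(s)),\Sigma)$, passing a copy of $\Sigma$.
\item If $s\in R$, make $\{s\}$ a cell. Replace $R$ by $R\cap M(s)$.
\end{enumerate}
The split $\sigma$ is \emph{inner} in the call of step 3 and its descendants, and there $R\subseteq W_\sigma$. Wherever else it occurs in $\Sigma$ it is \emph{outer}, and there $R\subseteq M(s)$. For $a\in A$, define
\[
U_{\sigma,a}=P_a\cap W_\sigma\qquad\text{and}\qquad Y_{\sigma,a}=M(s)\setminus N(U_{\sigma,a}).
\]
The algorithm does not know these two sets. They only specify which guesses are correct.

\begin{algorithm}[t]
\caption{$\textsc{Refine}(R,\Lambda,\Sigma)$}\label{alg:refine}
\begin{algorithmic}[1]
\FORALL{inner splits $\sigma=(s,W_\sigma)$ and all $a\in A$}\label{ln:first}
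\STATE Let $F$ be the set of useful vertices of $R$, and let $Y=Y_{\sigma,a}$.
\STATE Guess the set $T_1$ given by Lemma~\ref{lem:two}(a) for $s$ and $F\setminus N(Y)$.
\STATE Guess the sets $T_2\subseteq F$ and $T'\subseteq Y$ given by Lemma~\ref{lem:two}(b) for $s$, $F\cap N(Y)$ and $Y$.
\STATE Perform $\textsc{Split}(t)$ for each $t\in T_1\cup T_2$.
\STATE Delete $a$ from the lists on $R\cap N(T')$.\label{ln:delete}
\FORALL{$v\in R\setminus N(T')$ with a neighbor in $M(s)\setminus N(T_1)$}
\STATE Make $\{v\}$ a cell, remove $v$ from $R$, and delete from $L(v)$ all colors that conflict with a color of $\Lambda$.\label{ln:idle}
\ENDFOR
\ENDFOR
\STATE Let $\mathcal{U}$ consist of the pairs $(s,U_{\sigma,a})$ such that $\sigma=(s,W_\sigma)$ is an outer split currently in $\Sigma$, the color $a\in A$ conflicts with a color of $\Lambda$, and $U_{\sigma,a}\neq\emptyset$.\label{ln:U}
\FORALL{$(s,U)\in\mathcal{U}$}
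\STATE Guess an $s$-maximal vertex $u$ of $U$ and perform $\textsc{Split}(u)$.\label{ln:second}
\ENDFOR
\STATE Guess the components of $R$ on which a vertex of $\bigcup_{(s,U)\in\mathcal{U}}U$ is mixed. Apply Lemma~\ref{lem:easy}(b) to each of them and make its co-components cells. Make every other component of $R$ a cell.\label{ln:cells}
\end{algorithmic}
\end{algorithm}

The root call is $\textsc{Refine}(V(G),V(H),\emptyset)$, with two additions. It begins by guessing a vertex $d\in C$ and performing $\textsc{Split}(d)$. In Line~\ref{ln:U}, it also adds $(d,S\cap N(d))$ to $\mathcal{U}$, provided that $S\cap N(d)\neq\emptyset$. All vertices of $S$ are useful in the root call.

\begin{claim}\label{cl:valid}
The construction makes a bounded number of guesses, and the lists remain valid.
\end{claim}
\begin{claimproof}
Every vertex passed to \textsc{Split} is useful; in Line~\ref{ln:second} this follows from \ref{M}. So $\Lambda$ shrinks strictly in each recursive call, and the recursion has depth at most $k$. The number of splits made by a call is bounded in terms of $k$ and the initial length of $\Sigma$. By Lemma~\ref{lem:maximal}, at most $|\mathcal{U}|$ components are guessed in Line~\ref{ln:cells}. Hence the total number of guesses is bounded.

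Line~\ref{ln:delete} preserves validity because $S_a\cap R\subseteq U_{\sigma,a}$ is anticomplete to $T'$. At Line~\ref{ln:idle}, the set $R$ is disjoint from $N(T_1\cup T_2)$. By Lemma~\ref{lem:two}, a useful vertex of $R$ either lies in $N(T')$ or has all its neighbors in $M(s)$ inside $N(T_1)$. So the vertex $v$ of that line is not useful, and it keeps its color if it has one.
\end{claimproof}

Let $L$ denote the lists at the end of the construction.

\begin{claim}\label{cl:cells}
Let $vw$ be an edge between distinct cells $Q\ni v$ and $Q'\ni w$, and let $a\in L(v)$ and $b\in L(w)$ conflict. Then $a$ and $b$ lie on opposite sides, and $Q\cap P_a=\emptyset$ or $Q'\cap P_b=\emptyset$.
\end{claim}
\begin{claimproof}
Consider the step at which $v$ and $w$ were separated. Neither is a vertex passed to \textsc{Split}, since a fixed vertex is in no conflict. The step is not Line~\ref{ln:idle}, which leaves no conflict between the removed vertex and $R$. It is not Line~\ref{ln:cells}, by Lemma~\ref{lem:easy}(b). So it is a split $\sigma=(s,W_\sigma)$, and by symmetry $v\in W_\sigma$ and $w\in M(s)$. All colors of $B_1\cup B_2$ were cut at $s$. Hence $a\in A$, and $b$ lies on the opposite side.

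Suppose that $Q$ meets $P_a$ and $Q'$ meets $P_b$. We show that $v$ has no neighbor in $Y_{\sigma,a}$ and that $w\in Y_{\sigma,a}$, which is a contradiction.

If $Q=\{v\}$, then $v\in U_{\sigma,a}$, and the first assertion holds. Otherwise $Q$ was created in Line~\ref{ln:cells} of a call in which $\sigma$ is inner. The vertex $v$ survived the iteration of Line~\ref{ln:first} for $(\sigma,a)$ and kept the color $a$. So $N(v)\cap M(s)\subseteq N(T_1)$, and $N(T_1)$ is disjoint from $Y_{\sigma,a}$ by the choice of $T_1$.

For the second assertion, recall that $Q'$ contains a vertex of $P_b$, which is anticomplete to $U_{\sigma,a}$. It therefore suffices to show that no vertex of $U_{\sigma,a}$ is mixed on $Q'$. This is clear if $|Q'|=1$. Otherwise $Q'$ was created in Line~\ref{ln:cells} of a call in which $\sigma$ is outer and $b\in\Lambda$. If $\sigma$ was in $\Sigma$ at Line~\ref{ln:U} of that call, then Lemma~\ref{lem:maximal} and the definition of the cells give what we need. If not, then $\sigma$ was made in Line~\ref{ln:second} of that call, for some $(s',U)\in\mathcal{U}$. In that case $s's$ is an edge, $W_\sigma\subseteq N(s)\cap M(s')$, and $Q'$ lies in a connected subset of $M(\{s',s\})$. So Lemma~\ref{lem:mixed}(c) applies.
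\end{claimproof}

\begin{claim}\label{cl:hardcells}
Only boundedly many cells are not easy. Each such cell $Q$ is anticomplete to $S\setminus Q$ and disjoint from $C$.
\end{claim}
\begin{claimproof}
Singletons are easy, and a cell created outside the root call is complete to a vertex of $S$. Let $D$ be the set of vertices passed to \textsc{Split} by the root call itself. It consists of $d$ and at most $k+1$ neighbors of $d$. The remaining cells are components of $M(D)$, or co-components of at most $k+1$ of these components. Lemma~\ref{lem:easy} gives the first assertion.

Every vertex of $S\setminus Q$ is pure on such a cell $Q$. This is clear for $d$ and for vertices of $M(D)$. It holds on $S\cap N(d)$ by Lemma~\ref{lem:maximal} and Line~\ref{ln:cells}, and on $N(D)\cap M(d)$ by Lemma~\ref{lem:mixed}(c). If $Q$ is not easy, it is therefore anticomplete to $S\setminus Q$. Since $C$ is connected and $d\in C\setminus Q$, it follows that $Q\cap C=\emptyset$.
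\end{claimproof}

\paragraph{Choosing the solutions on the cells.}
For $0\leq p\leq t_1$ and $0\leq q\leq t_2$, obtain $L_{p,q}$ from $L$ by keeping only the colors of depth at most $p$ on side 1 and of depth at most $q$ on side 2. For a cell $Q$, put $f_Q(p,q)=\rev(\best(Q,L_{p,q}))$. Unless $(p,q)=(t_1,t_2)$, the lists $L_{p,q}$ omit a color, and so $f_Q(p,q)$ is the optimum value of $(G[Q],L_{p,q})$. The next proof adapts the min--max ordering argument for minimum cost homomorphisms~\cite{GHRY}.

\begin{claim}\label{cl:super}
If $p<p'$ and $q<q'$, then $f_Q(p,q)+f_Q(p',q')\leq f_Q(p,q')+f_Q(p',q)$.
\end{claim}
\begin{claimproof}
Let $\psi=\best(Q,L_{p,q})$ and $\psi'=\best(Q,L_{p',q'})$. As $p<t_1$ and $q<t_2$, the solution $\psi$ uses only colors of $A$. Define the \emph{height} of a color as minus its depth on side 1, and as its depth on side 2. Being uncolored has height $0$. At each vertex, let $\psi^+$ take the higher and $\psi^-$ the lower of the values of $\psi$ and $\psi'$. If the heights agree, then so do the values. Then $\psi^+$ respects $L_{p,q'}$, $\psi^-$ respects $L_{p',q}$, and the total revenue is unchanged. Both values on the right of the claimed inequality are true optima, so it remains to check that $\psi^+$ and $\psi^-$ are solutions.

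By symmetry, consider $\psi^+$ and an edge $vw$ with both ends colored. Suppose that the two colors are on the same side. Either one of them is in $A$ or both come from $\psi'$, so they are adjacent. Suppose instead that $\psi^+(v)$ is on side 1 and $\psi^+(w)$ on side 2. Take the solution, $\psi$ or $\psi'$, that supplies $\psi^+(w)$. It gives $v$ a color of side 1 that is at least as deep as $\psi^+(v)$ and is adjacent to $\psi^+(w)$. By \ref{M}, $\psi^+(v)$ is adjacent to $\psi^+(w)$ too.
\end{claimproof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Construct the cells. Guess those that are not easy, and for each such cell $Q$ empty the lists on $N(Q)\setminus Q$. The lists stay valid by Claim~\ref{cl:hardcells}. Define $L_{p,q}$ and $f_Q$ from these lists.

For each easy cell $Q$, introduce variables $p_Q\in\{0,\dots,t_1\}$ and $q_Q\in\{0,\dots,t_2\}$. For each conflict between distinct easy cells, with a color $a$ of side 1 in $Q$ and a color $b$ of side 2 in $Q'$, impose the constraint
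\[
q_{Q'}\geq\dep(b)\ \Longrightarrow\ p_Q<\dep(a).
\]
In the variables $-p_Q$ and $q_Q$, these constraints have the form required by Proposition~\ref{prop:sfm}, and $\sum_Q f_Q(p_Q,q_Q)$ is supermodular by Claim~\ref{cl:super}. Compute a maximizer.

For any feasible choice, the solutions $\best(Q,L_{p_Q,q_Q})$ on the easy cells, together with $\phi$ on the other cells, form a solution. This is because, by Claim~\ref{cl:cells}, every conflict between cells involves opposite sides. Now let $p_Q$ and $q_Q$ be the largest depths that $\phi_{|Q}$ uses on the two sides, with $0$ for an unused side. This choice is feasible by Claim~\ref{cl:cells}. By~\eqref{eq:easy}, it gives a solution of revenue at least $\rev(\phi)$. The same is then true of the maximizer, so by uniqueness the maximizer gives $\phi$ on all easy cells. These cells cover $C$. We output the component of the computed solution that contains $d$.
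\end{proof}

\section{Completing the algorithms with the blob graph}\label{sec:blob}

\begin{proof}[Proof of Theorem~\ref{thm:main} for admissible $H$]
For the current region, run the procedure of Lemma~\ref{lem:family} with every sequence of guesses of the permitted length. Discard a run if one of its steps is undefined, if it exceeds the time bound, or if its output is not a solution with connected domain and positive revenue. For each domain obtained, keep the best solution found on it. This gives a family $\mathcal{C}$ of polynomially many connected sets, weighted by these revenues.

Every independent set of the blob graph of $\mathcal{C}$ yields a solution whose revenue is its weight. By uniqueness of the optimum, $\phi$ has positive revenue on each component of $S$. So, by Lemma~\ref{lem:family}, these components form an independent set of weight at least $\rev(\phi)$. Propositions~\ref{prop:is} and~\ref{prop:blob} now give $\phi$ in polynomial time. There are polynomially many regions, and the last one is $V(G)$.
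\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loopless}]
Take $B_1=V(H)$, so that $A=\emptyset$. The root call of \textsc{Refine} makes at most two splits, and the other calls make none. Each split guesses at most $2k$ further vertices through Lemma~\ref{lem:cut}. Lemma~\ref{lem:easy}(b) is applied at most once, and at most three cells are not easy. Hence there are $n^{\OO(k)}$ sequences of guesses for each of the $n^{\OO(k)}$ regions. By Claim~\ref{cl:cells}, there are no conflicts between cells, so we simply take $\best(Q,L)$ on each easy cell.

The only optimality property of $\best$ that is now needed is~\eqref{eq:easy}. By the definition of easy sets, it survives if we replace the candidates obtained from the targets $H-a$ by the solutions coloring at most one vertex and the optima for the targets $H[N_H(a)]$. These targets have smaller clique number than $H$. Apart from the recursive calls, all the work takes time $n^{\OO(k)}$, including the independent set computations on the blob graphs. There are $n^{\OO(k)}$ recursive calls, and the recursion has depth at most $\omega(H)$. The total time is $n^{\OO(k\cdot\omega(H))}$.
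\end{proof}

\section{Hardness for the remaining targets}\label{sec:hard}

Our hard instances are split graphs with some vertices replaced by short paths. Split graphs were used for hardness of list homomorphism problems in~\cite{CKPRS,OR}.

For a critical pair $(a,a')$, put
\[
B=V(H)\setminus N_H(a),\qquad B'=V(H)\setminus N_H(a'),\qquad F=N_H(a)\cap N_H(a').
\]
A \emph{gadget} for $(a,a')$ is a path $J$ on at most four vertices, with lists, such that for some $m$ a largest solution on $J$ has $m+1$ vertices, but has exactly $m$ vertices when the colors are restricted to any one of $N_H(a)$, $N_H(a')$ and $F$.

\begin{lemma}\label{lem:reduction}
If some critical pair has a gadget, then \maxpartial\ with unit weights is NP-hard on $P_5$-free graphs, and has no $2^{o(n)}$-time algorithm on them unless the ETH fails.
\end{lemma}
\begin{proof}
We reduce from \textsc{Maximum Independent Set} in a graph $G_0$. Choose $b\in B\setminus B'$ and $b'\in B'\setminus B$. Create a clique on vertices $x_v,x'_v$ for $v\in V(G_0)$, with $L(x_v)=\{a\}$ and $L(x'_v)=\{a'\}$. For each $v$, add a copy $J_v$ of the gadget, complete to $\{x_v,x'_v\}$. For each ordered pair $(v,w)$ with $vw\in E(G_0)$, add a vertex $y_{vw}$ with list $\{b,b'\}$, adjacent to $x_v$ and $x'_w$. This graph arises from a split graph by substituting $P_5$-free graphs for vertices. As split graphs are $P_5$-free and $P_5$ has no nontrivial module, it is $P_5$-free.

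Any subset of the clique can be colored. Suppose that we color exactly the vertices $x_v$ with $v\in I$ and $x'_v$ with $v\in I'$, and extend optimally. Then $J_v\cup\{x_v,x'_v\}$ contributes $m+2$ if $v\in I\cap I'$, and $m+1$ otherwise. The vertex $y_{vw}$ contributes $1$ unless $(v,w)\in I\times I'$. The total is
\[
(m+1)|V(G_0)|+2|E(G_0)|+\Bigl(|I\cap I'|-\bigl|\{(v,w)\in I\times I':vw\in E(G_0)\}\bigr|\Bigr).
\]
Deleting one end of every edge inside $I\cap I'$ shows that the last term is at most the independence number of $G_0$. Equality holds when $I=I'$ is a maximum independent set. This proves NP-hardness. The construction has $\OO(|V(G_0)|+|E(G_0)|)$ vertices, and under the ETH \textsc{Maximum Independent Set} has no $2^{o(|V(G_0)|+|E(G_0)|)}$-time algorithm~\cite{IPZ}.
\end{proof}

\begin{lemma}\label{lem:structure}
If no critical pair of $H$ has a gadget, then $H$ is admissible.
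\end{lemma}
\begin{proof}
Let $(a,a')$ be any critical pair. If $c\in B\cap B'$, then a single vertex with list $\{c\}$ is a gadget. Hence $B\cap B'=\emptyset$. We claim that none of the following configurations occurs, where $b\in B$, $b'\in B'$ and $c,c'\in F$, possibly with $c=c'$.
\begin{center}
\begin{tabular}{lll}
 & Configuration & Lists along the path\\ \hline
(G1) & $bb'\in E(H)$ & $\{b\},\ \{a,b'\}$\\
(G2) & $cb,cb'\notin E(H)$ & $\{b\},\ \{c\},\ \{b'\}$\\
(G3) & $cc'\notin E(H)$ and $cb,cb'\in E(H)$ & $\{b,c'\},\ \{c\},\ \{c',b'\}$\\
(G4) & $cc',cb\notin E(H)$ and $c'b'\in E(H)$ & $\{b\},\ \{c\},\ \{c'\},\ \{c,b'\}$
\end{tabular}
\end{center}
In each row, list the pairs (vertex, color) in the order written. There is an odd number $2m+1$ of them, and two are incompatible exactly when they are consecutive. The first has color $b$, the last has color $b'$, and all others have colors in $F$. So solutions correspond to independent sets of a path on $2m+1$ vertices. Restricting the colors to $N_H(a)$, $N_H(a')$ or $F$ deletes one or both ends of this path, and lowers the optimum from $m+1$ to $m$. Thus each configuration gives a gadget, which proves the claim.

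If $H$ has no critical pair, it is admissible. Otherwise choose $(a,a')$ with $|N_H(a)|+|N_H(a')|$ maximum. Put $B_1=B'$ and $B_2=B$; both sets are nonempty. Let $A_1$ consist of the colors of $F$ that conflict with a color of $B$, let $A_2$ consist of those that conflict with a color of $B'$, and let $A_0$ be the rest of $F$. Note that $a\in A_1$ and $a'\in A_2$. By (G2), $A_1$ and $A_2$ are disjoint, and $A_i$ is complete to $B_i$. By symmetry, it suffices to check the four conditions for $i=1$.

A color of $A_0$ is complete to $B\cup B'$, so by (G3) it conflicts with no color. By (G4), no two colors of $A_1$, equal or distinct, conflict. This gives \ref{A1}.

Suppose that $c,c'\in A_1$ have incomparable neighborhoods. Then $(c,c')$ is a critical pair, and $a$ is adjacent to both its members. Each of $c,c'$ conflicts with a color of $B$, and $a$ conflicts with all of $B$. This is configuration (G2) for the pair $(c,c')$. Hence \ref{A3} holds.

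For $c\in A_2$, the pair $(a,c)$ is critical. Indeed, $c$ is complete to $B$ and conflicts with a color of $B'\subseteq N_H(a)$. By the choice of $(a,a')$, we have $|N_H(c)|\leq|N_H(a')|$. By \ref{A3} for $A_2$, it follows that $N_H(c)\subseteq N_H(a')$, so $c$ has no neighbor in $B_1$. Together with (G1), this gives \ref{A2}.

Finally, a critical pair of $H[B_1]$ would be a critical pair of $H$ whose members both conflict with $a'$. This was excluded at the start of the proof, so \ref{A4} holds.
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:structure} give the hardness statement of Theorem~\ref{thm:main} and complete its proof.

\end{document}
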